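\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\title{Backward self-similar solutions\\ to parabolic Lane--Emden systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider the parabolic Lane--Emden system
$$
\partial_t u=d_1\Delta u+v^p,\qquad \partial_t v=d_2\Delta v+u^q
\qquad\mbox{in}\quad\R^N\times(-\infty,0),
$$
where $d_1,d_2>0$, $p,q\ge 1$ and $pq>1$.
The associated ODE system gives one positive backward self-similar solution.
Its uniqueness, which is the analogue of a theorem of Giga and Kohn,
has been known only when $d_1=d_2$ and $p$ is close to $q$.
We prove it for $N=1,2$, for all exponents and all diffusion coefficients,
with no assumption of symmetry or growth.
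For $N\ge 3$ we prove that bounded profiles are constant if $(N-2)(pq-1)\le 4(\min\{p,q\}+1)$.
The proof uses no energy and covers cyclic systems with any number of components.
For $d_1=d_2$ we also treat radially nonincreasing profiles up to the Sobolev hyperbola.
As an application, we obtain Liouville theorems for ancient solutions.
\end{abstract}

\section{Introduction}
Let $u=(u_1,\dots,u_m)$ be a nonnegative solution to the cyclic system
\begin{equation}
\tag{P}
\partial_t u_i=d_i\Delta u_i+u_{i+1}^{p_i}\quad\mbox{in}\quad\R^N\times(-\infty,0),
\qquad i=1,\dots,m,
\end{equation}
where $N\ge1$, $m\ge 1$, $d_i>0$, $p_i\ge 1$ and $p_1\cdots p_m>1$. Indices are read modulo $m$.
For $m=1$ this is the semilinear heat equation.
For $m=2$ it is the parabolic Lane--Emden system, and then we write $(p_1,p_2)=(p,q)$.
There are unique positive numbers $\alpha_i$ and $\Gamma_i$ such that
\begin{equation}
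\label{eq:1.1}
p_i\alpha_{i+1}=\alpha_i+1,\qquad \Gamma_{i+1}^{p_i}=\alpha_i\Gamma_i .
\end{equation}
For $m=2$ we have $\alpha_1=(p+1)/(pq-1)$ and $\alpha_2=(q+1)/(pq-1)$.
The functions $\zeta_i(t):=\Gamma_i(-t)^{-\alpha_i}$ solve the ODE system $\zeta_i'=\zeta_{i+1}^{p_i}$
and blow up at $t=0$. To compare $u$ with $\zeta$, set
\begin{equation}
\label{eq:1.2}
w_i(y,s):=(-t)^{\alpha_i}u_i(x,t),\qquad y=\frac{x}{\sqrt{-t}},\qquad s=-\log(-t).
\end{equation}
Then (P) becomes
\begin{equation}
\label{eq:1.3}
\partial_s w_i=d_i\Delta w_i-\frac12y\cdot\nabla w_i-\alpha_iw_i+w_{i+1}^{p_i}
\quad\mbox{in}\quad\R^N\times\R.
\end{equation}
The solution $u$ is called backward self-similar if $w(y,s)=U(y)$, so that
\begin{equation}
\label{eq:1.4}
d_i\Delta U_i-\frac12y\cdot\nabla U_i-\alpha_iU_i+U_{i+1}^{p_i}=0\quad\mbox{in}\quad\R^N.
\end{equation}
We ask whether $0$ and $\Gamma:=(\Gamma_1,\dots,\Gamma_m)$ are the only nonnegative solutions to \eqref{eq:1.4},
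that is, whether every self-similar blow-up is the blow-up of the ODE.
\vspace{3pt}

For the single equation the answer is classical.
Let $m=1$, and set $p_S:=(N+2)/(N-2)$ if $N\ge3$ and $p_S:=\infty$ if $N\le2$.
The following results are known:
\begin{itemize}
\item[{\rm (a)}]
If $p_1\le p_S$, then every bounded solution to \eqref{eq:1.4} is constant (Giga and Kohn \cite{GK});
\item[{\rm (b)}]
If $p_1<p_S$, then every bounded nonnegative solution to \eqref{eq:1.3} is independent of $y$
(Merle and Zaag \cite{MZ});
\item[{\rm (c)}]
If $p_1$ lies between $p_S$ and the Joseph--Lundgren exponent,
then \eqref{eq:1.4} has nonconstant bounded positive solutions (see \cite{BQ, L, T}).
\end{itemize}
Statement~(a) is the basis of the description of subcritical blow-up.
It is proved by a Pohozaev identity with the weight $e^{-|y|^2/4}$, which uses the variational structure of the equation.

For $m=2$ this structure is lost when $p\ne q$.
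If $d_1\ne d_2$, then the two linear operators in \eqref{eq:1.4} are not even symmetric with respect to the same weight.
Andreucci, Herrero and Vel\'azquez \cite{AHV} extended (a), and Zaag \cite{Z} extended (b),
to the case where $d_1=d_2$ and both $p$ and $q$ are sufficiently close to a given $p_0\in(1,p_S)$.
Ghoul, Nguyen and Zaag \cite{GNZ} constructed, for arbitrary $p,q>1$ and $d_1,d_2>0$,
stable blow-up solutions for which $w\to\Gamma$.
Recently Guo, Peng, Wang and Yuan \cite{GPWY} proved the nonexistence of positive solutions in $\R^N\times\R$
and universal blow-up estimates when $d_1=d_2$, $\min\{p,q\}\le2$ and $(p,q)$ lies below the Sobolev hyperbola.
Their estimates give the rate of blow-up but not its profile.
As far as we know, the classification of the solutions to \eqref{eq:1.4} has remained open
outside the perturbative setting of \cite{AHV, Z}, even for $N=1$.

By a solution to (P) or \eqref{eq:1.3} we always mean a nonnegative $C^{2,1}$ solution.
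By a {\it profile} we mean a nonnegative $C^2$ solution to \eqref{eq:1.4}.
Inequalities between vectors are understood componentwise.
\vspace{5pt}

Our first theorem settles the classification problem in dimensions one and two,
where its assumption \eqref{eq:1.5} always holds with strict inequality.
\begin{theorem}
\label{Theorem:1.1}
Assume that
\begin{equation}
\label{eq:1.5}
4\alpha_i\ge N-2\quad\mbox{for}\quad i=1,\dots,m.
\end{equation}
Let $U$ be a profile. If $N\ge3$ and $p_1=\cdots=p_m=p_S$, assume also that $U$ is bounded.
Then $U\equiv0$ or $U\equiv\Gamma$.
\end{theorem}
For $m=2$ condition \eqref{eq:1.5} reads $(N-2)(pq-1)\le4(\min\{p,q\}+1)$.
Theorem~\ref{Theorem:1.2} reaches the Sobolev hyperbola under additional assumptions.
It applies in particular to radially nonincreasing profiles.
\begin{theorem}
\label{Theorem:1.2}
Let $m=2$, $d_1=d_2$ and
\begin{equation}
\label{eq:1.6}
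\frac{1}{p+1}+\frac{1}{q+1}\ge\frac{N-2}{N}.
\end{equation}
Let $U$ be a bounded profile.
If $\nabla U_1\cdot\nabla U_2\ge0$ in $\R^N$, or if $\min\{p,q\}=1$, then $U\equiv0$ or $U\equiv\Gamma$.
\end{theorem}
Theorem~\ref{Theorem:1.3} gives two counterparts of statement~(b).
\begin{theorem}
\label{Theorem:1.3}
Let $u$ be a solution to {\rm (P)} such that the function $w$ in \eqref{eq:1.2} is bounded.
Assume one of the following:
\begin{itemize}
\item[{\rm (i)}] \eqref{eq:1.5} holds, and $\partial_sw(y,s)\to0$ as $s\to-\infty$ for every $y\in\R^N$;
\item[{\rm (ii)}] $m=2$, $d_1=d_2$, $p=1$ and $(N-4)q\le N+4$.
\end{itemize}
Then $u$ is independent of $x$.
\end{theorem}
\begin{remark}
\label{Remark:1.1}
{\rm
(i) For $N\ge3$ the lower bound in \eqref{eq:1.5} cannot be replaced by a smaller one.
Indeed, take $d_1=\cdots=d_m$ and $p_1=\cdots=p_m$ slightly larger than $p_S$, and use statement~(c).
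\vspace{3pt}
\newline
(ii) Let $N\le2$, and let $u\ge0$ solve the equations in (P) in $\Omega\times(0,T)$, where $\Omega\subset\R^N$ is open.
Suppose that $a\in\Omega$ and that the functions $(T-t)^{\alpha_i}u_i(a+y\sqrt{T-t},t)$
converge locally uniformly in $y$ as $t\to T$.
By interior estimates the limit is a profile, so it is $0$ or $\Gamma$.
No global bound on the blow-up rate is needed.
\vspace{3pt}
\newline
(iii) If $(N-4)q<N+4$, then in Theorem~\ref{Theorem:1.3}~(ii)
the function $w$ is bounded for every positive solution, by \cite[Corollary~1.2]{GPWY}.
\vspace{3pt}
\newline
(iv) Two questions are not settled here.
For $N\ge3$ and $m=2$ we do not classify general profiles when \eqref{eq:1.6} holds and \eqref{eq:1.5} fails.
We also do not know whether the condition on $\partial_sw$ in Theorem~\ref{Theorem:1.3}~(i) can be removed.
}
\end{remark}

In the proof of Theorem~\ref{Theorem:1.1} two maximum principle arguments take the place of the Pohozaev identity.
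The first one shows that every positive self-similar solution increases in time.
We write \eqref{eq:1.4} in Emden--Fowler variables and move spheres centered at the origin.
Reflection arguments of this kind were used for the elliptic Lane--Emden system
by de Figueiredo and Felmer \cite{FF} and, in these variables, by Busca and Man\'asevich \cite{BM},
where condition \eqref{eq:1.5} also appears.
The new observation is that the two similarity terms in \eqref{eq:1.4}
combine into a single first order term, whose sign favors the reflection for every $d_i>0$.

The second argument divides $\partial_e^2u_i$, where $e$ is a unit vector, by the velocity $\partial_tu_i$,
and shows that the quotient is nonnegative. Then $u_i(\cdot,t)$ is convex and bounded, hence constant.
This use of the convexity of the nonlinearity goes back to Friedman and McLeod \cite{FM}.
For the single equation, the rigidity of profiles with positive velocity was obtained
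by Choi and Huang \cite{CH} through weighted integral estimates.
\vspace{5pt}

Section~2 collects standard facts and a maximum principle outside a large ball.
Section~3 contains the two arguments just described.
Theorems~\ref{Theorem:1.1}, \ref{Theorem:1.2} and \ref{Theorem:1.3} are proved in Sections~4, 5 and 6.

\section{Preliminaries}
Along with \eqref{eq:1.4} we need the stationary version of (P). For $\nu\in\{0,1\}$ consider
\begin{equation}
\label{eq:2.1}
d_i\Delta U_i-\nu\Big(\frac12y\cdot\nabla U_i+\alpha_iU_i\Big)+U_{i+1}^{p_i}=0\quad\mbox{in}\quad\R^N.
\end{equation}
For a solution $w$ to \eqref{eq:1.3} we define the rescaled velocity $z$ by
\begin{equation}
\label{eq:2.2}
z_i:=(-t)^{\alpha_i+1}\partial_tu_i
=\partial_sw_i+\frac12y\cdot\nabla w_i+\alpha_iw_i=d_i\Delta w_i+w_{i+1}^{p_i}.
\end{equation}
We write $a_-:=\max\{-a,0\}$ for $a\in\R$. If $p_i=1$, then $w_{i+1}^{p_i-1}$ means $1$.
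\begin{lemma}
\label{Lemma:2.1}
{\rm (i)} A nonnegative $C^2$ solution to \eqref{eq:2.1} either vanishes identically,
or all of its components are positive and smooth.
The same is true for a bounded solution to \eqref{eq:1.3}.
\newline
{\rm (ii)} Let $w$ be a bounded solution to \eqref{eq:1.3}. Then $\nabla w$, $\nabla^2w$ and $z$ are bounded.
Every sequence of translates $w(\cdot,\cdot+s_k)$ has a subsequence which converges in $C^{2,1}_{\rm loc}(\R^N\times\R)$
to a bounded solution to \eqref{eq:1.3}.
\end{lemma}
{\bf Proof.}
If $U_i$ vanishes at a point, then $U_i\equiv0$ by the strong maximum principle.
The $i$-th equation gives $U_{i+1}\equiv0$, and going around the cycle we obtain $U\equiv0$.
In the same way, if $u_i(x_0,t_0)=0$, then $u=0$ for $t\le t_0$,
and $u\equiv0$ by the uniqueness of bounded solutions to the Cauchy problem.
Positive solutions are smooth by interior regularity. This proves (i).

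Each translate of $w$ corresponds to a solution to (P) with $u_i\le\|w_i\|_\infty(-t)^{-\alpha_i}$.
The nonlinearities are locally Lipschitz.
Hence interior $L^r$ and Schauder estimates bound these solutions uniformly in
$C^{2+\gamma,1+\gamma/2}(\R^N\times I)$ for every $\gamma\in(0,1)$ and every compact $I\subset(-\infty,0)$.
This gives (ii).
$\Box$
\vspace{5pt}

Let $w$ be a bounded positive solution to \eqref{eq:1.3}. For $h=(h_1,\dots,h_m)$ set
$$
P_i:=\partial_s-d_i\Delta+\frac12y\cdot\nabla+\alpha_i,\qquad
({\mathcal L}h)_i:=(P_i+1)h_i-p_iw_{i+1}^{p_i-1}h_{i+1}.
$$
Differentiating (P) once in $t$, or twice in the direction of a unit vector $e$, we find
\begin{equation}
\label{eq:2.3}
{\mathcal L}z=0,\qquad
({\mathcal L}\,\partial_e^2w)_i=p_i(p_i-1)w_{i+1}^{p_i-2}(\partial_ew_{i+1})^2\ge0.
\end{equation}
Because of the drift term, ${\mathcal L}$ satisfies a maximum principle far from the origin, without initial conditions.
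\begin{lemma}
\label{Lemma:2.2}
Let $w$ be a bounded positive solution to \eqref{eq:1.3}. Then there is $R>0$ with the following property.
Let $s_0\in\R$, and let $h$ be a bounded $C^{2,1}$ function on $\R^N\times(-\infty,s_0]$ with ${\mathcal L}h\ge0$.
If $h\ge0$ for $|y|\le R$ and $s\le s_0$, then $h\ge0$ in $\R^N\times(-\infty,s_0]$.
\end{lemma}
{\bf Proof.}
Set $K:=\max_i\sup p_iw_{i+1}^{p_i-1}$, $\ell:=2K+4$ and $R^2:=\ell(\ell+N-2)\max_id_i$.
Let $\psi_i:=e^{-s}|y|^\ell$ for all $i$. For $|y|\ge R$ we have
$$
({\mathcal L}\psi)_i\ge\Big(\frac{\ell}{2}-K-\frac{d_i\ell(\ell+N-2)}{|y|^2}\Big)\psi_i\ge\psi_i>0.
$$
Suppose that $\epsilon:=\max_i\sup\{-h_i/\psi_i:\ |y|\ge R,\ s\le s_0\}$ is positive.
In this region $\psi_i\to\infty$ as $|y|+|s|\to\infty$.
Hence the supremum is attained, for some $i$, at a point with $|y|>R$.
The vector $h+\epsilon\psi$ is nonnegative and its $i$-th component vanishes at that point.
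Thus $({\mathcal L}(h+\epsilon\psi))_i\le0$ there, which is a contradiction.
$\Box$
\vspace{5pt}

The next lemma is the doubling lemma of Pol\'a\v cik, Quittner and Souplet \cite[Lemma~5.1]{PQS}
for the parabolic distance.
\begin{lemma}
\label{Lemma:2.3}
Let $M$ be positive and continuous in $\R^N\times(-\infty,0)$, and let $k>0$.
Assume that $\sqrt{-t}\,M(x,t)>2k$ at some point.
Then there is $(x_k,t_k)$ such that $M_k:=M(x_k,t_k)$ satisfies $\sqrt{-t_k}\,M_k>2k$ and
$$
M(x,t)\le2M_k\quad\mbox{whenever}\quad|x-x_k|+|t-t_k|^{1/2}\le k/M_k.
$$
\end{lemma}

\section{Monotonicity and convexity of solutions}
By \eqref{eq:2.2}, the following lemma with $\nu=1$ says that positive self-similar solutions increase in time.
It requires nothing at infinity.
The case $\nu=0$, which is in the spirit of \cite{BM}, will be used only to prove that profiles are bounded.
\begin{lemma}
\label{Lemma:3.1}
Assume \eqref{eq:1.5}, and let $U$ be a positive solution to \eqref{eq:2.1}.
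If $\nu=0$, assume also that $4\alpha_i>N-2$ for some $i$. Then
\begin{equation}
\label{eq:3.1}
y\cdot\nabla U_i+2\alpha_iU_i>0\quad\mbox{in}\quad\R^N,\qquad i=1,\dots,m.
\end{equation}
\end{lemma}
{\bf Proof.}
Set $a_i:=2\alpha_i$, $c_i:=2a_i-(N-2)\ge0$ and
$$
W_i(\tau,\theta):=e^{a_i\tau}U_i(e^\tau\theta),\qquad(\tau,\theta)\in\R\times{\bf S}^{N-1}.
$$
Let $\Delta_C:=\partial_\tau^2+\Delta_\theta$ be the Laplacian of this cylinder.
For $N=1$ the cylinder consists of two lines and $\Delta_\theta=0$. With $r=e^\tau$ we have
\begin{equation*}
\begin{split}
 & \Delta U_i=r^{-a_i-2}\left[\Delta_CW_i-c_i\partial_\tau W_i-a_i(N-2-a_i)W_i\right],\\
 & y\cdot\nabla U_i+2\alpha_iU_i=r^{-a_i}\partial_\tau W_i,\qquad U_{i+1}^{p_i}=r^{-a_i-2}W_{i+1}^{p_i}.
\end{split}
\end{equation*}
Hence
\begin{equation}
\label{eq:3.2}
d_i\Delta_CW_i-b_i(\tau)\partial_\tau W_i-k_iW_i+W_{i+1}^{p_i}=0,
\end{equation}
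where
$$
b_i(\tau):=d_ic_i+\frac{\nu}{2}e^{2\tau}\ge d_ic_i\ge0,\qquad k_i:=d_ia_i(a_i-c_i).
$$
By assumption, at least one of the functions $b_i$ is positive everywhere.
Since \eqref{eq:3.1} is clear at $y=0$, it suffices to prove that $\partial_\tau W_i>0$.

For $\lambda\in\R$ let $\Sigma_\lambda:=(-\infty,\lambda)\times{\bf S}^{N-1}$, and set
$$
W_i^\lambda(\tau,\theta):=W_i(2\lambda-\tau,\theta),\qquad b_i^\lambda(\tau):=b_i(2\lambda-\tau),\qquad
D_i^\lambda:=W_i^\lambda-W_i.
$$
Subtracting \eqref{eq:3.2} from its reflection, we obtain
\begin{equation}
\label{eq:3.3}
d_i\Delta_CD_i^\lambda+b_i^\lambda\partial_\tau D_i^\lambda-k_iD_i^\lambda
=W_{i+1}^{p_i}-(W_{i+1}^\lambda)^{p_i}-(b_i+b_i^\lambda)\partial_\tau W_i.
\end{equation}
Moreover,
\begin{equation}
\label{eq:3.4}
D_i^\lambda>-W_i,\qquad D_i^\lambda(\lambda,\theta)=0,\qquad
\partial_\tau D_i^\lambda(\lambda,\theta)=-2\partial_\tau W_i(\lambda,\theta).
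\end{equation}

\noindent
{\it Step 1. Negative minima stay away from $\tau=-\infty$.}
Set $\epsilon_i:=1$ if $c_i>0$, and $\epsilon_i:=k_i/2=d_ia_i^2/2$ if $c_i=0$.
Since $U$ is positive and $C^1$ near the origin,
$$
W_i\to0,\qquad\frac{\partial_\tau W_i}{W_i}\to a_i,\qquad\frac{W_{i+1}^{p_i}}{W_i}\to0
$$
as $\tau\to-\infty$, uniformly in $\theta$. Hence there is $\tau_0\in\R$ such that, for $\tau\le\tau_0$,
\begin{align}
\label{eq:3.5}
 & \partial_\tau W_i\ge\frac{a_i}{2}W_i>0 & & \mbox{for all $i$},\\
\label{eq:3.6}
 & W_{i+1}^{p_i}<d_ia_i\min\{a_i,c_i\}W_i & & \mbox{if $c_i>0$},\\
\label{eq:3.7}
 & p_iW_{i+1}^{p_i-1}\epsilon_i/\epsilon_{i+1}<k_i & & \mbox{if $c_i=0$}.
\end{align}
Inequality \eqref{eq:3.7} is clear if $p_i>1$.
If $p_i=1$, then $\alpha_{i+1}=\alpha_i+1$, so that $c_{i+1}>0$ and the left-hand side equals $k_i/2$.

Let $\lambda\in\R$ be arbitrary, and suppose that
$$
\min_i\,\inf_{\Sigma_\lambda}\epsilon_iD_i^\lambda<0.
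$$
By \eqref{eq:3.4} and $W_i\to0$, this value is attained for some $i$ at some $(\tau,\theta)\in\Sigma_\lambda$.
We claim that $\tau>\tau_0$.
Assume that $\tau\le\tau_0$. At this point $\Delta_CD_i^\lambda\ge0$ and $\partial_\tau D_i^\lambda=0$,
so \eqref{eq:3.3} and \eqref{eq:3.5} give
\begin{equation}
\label{eq:3.8}
0\le k_iD_i^\lambda+W_{i+1}^{p_i}-(W_{i+1}^\lambda)^{p_i}-d_ia_ic_iW_i.
\end{equation}
Let $c_i>0$. Since $-W_i<D_i^\lambda<0$, we have $k_iD_i^\lambda\le d_ia_i\max\{c_i-a_i,0\}W_i$.
Thus the right-hand side of \eqref{eq:3.8} is at most
$W_{i+1}^{p_i}-d_ia_i\min\{a_i,c_i\}W_i$, which is negative by \eqref{eq:3.6}.
Let $c_i=0$. By minimality, $(D_{i+1}^\lambda)_-\le(\epsilon_i/\epsilon_{i+1})|D_i^\lambda|$ at this point.
Thus the right-hand side of \eqref{eq:3.8} is at most
$$
-k_i|D_i^\lambda|+p_iW_{i+1}^{p_i-1}(D_{i+1}^\lambda)_-,
$$
which is negative by \eqref{eq:3.7}. Both cases contradict \eqref{eq:3.8}, and the claim follows.

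In particular, $D^\lambda\ge0$ in $\Sigma_\lambda$ for all $\lambda\le\tau_0$. Therefore
$$
\lambda_*:=\sup\{\mu\in\R:\ D^\lambda\ge0\mbox{ in $\Sigma_\lambda$ for all $\lambda\le\mu$}\}\in[\tau_0,\infty].
$$

\noindent
{\it Step 2. Strict inequalities.}
Let $\lambda\in\R$ with $\lambda\le\lambda_*$.
By the definition of $\lambda_*$ and continuity, $D^\mu\ge0$ in $\Sigma_\mu$ for all $\mu\le\lambda$.
Then \eqref{eq:3.4} shows that $\partial_\tau W\ge0$ in $\Sigma_\lambda$.
Hence the right-hand side of \eqref{eq:3.3} is the sum of the two nonpositive functions
$$
W_{i+1}^{p_i}-(W_{i+1}^\lambda)^{p_i}\qquad\mbox{and}\qquad-(b_i+b_i^\lambda)\partial_\tau W_i.
$$
Suppose that some $D_i^\lambda$ vanishes at a point of $\Sigma_\lambda$.
By the strong maximum principle it vanishes in the connected component containing this point.
(The sign of $k_i$ plays no role, because $D_i^\lambda\ge0$.)
Then both functions above vanish in that component, and in particular so does $D_{i+1}^\lambda$.
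Going around the cycle, we find that $(b_j+b_j^\lambda)\partial_\tau W_j=0$ in that component for every $j$.
This contradicts \eqref{eq:3.5}, since some $b_j$ is positive.
Using also the Hopf lemma and \eqref{eq:3.4}, we conclude that
\begin{equation}
\label{eq:3.9}
D_i^\lambda>0\quad\mbox{in}\quad\Sigma_\lambda,\qquad
\partial_\tau D_i^\lambda(\lambda,\cdot)=-2\partial_\tau W_i(\lambda,\cdot)<0,\qquad i=1,\dots,m.
\end{equation}

\noindent
{\it Step 3. $\lambda_*=\infty$.}
Otherwise there are $\lambda_k\downarrow\lambda_*$ such that $D^{\lambda_k}\ge0$ fails in $\Sigma_{\lambda_k}$.
By Step~1, after passing to a subsequence, there are an index $i$ and points $(\tau_k,\theta_k)$ with
$$
\tau_0<\tau_k<\lambda_k,\qquad D_i^{\lambda_k}(\tau_k,\theta_k)<0,\qquad\partial_\tau D_i^{\lambda_k}(\tau_k,\theta_k)=0.
$$
A limit point of $(\tau_k,\theta_k)$ lies in $\overline{\Sigma_{\lambda_*}}$,
and there $D_i^{\lambda_*}\le0$ and $\partial_\tau D_i^{\lambda_*}=0$.
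This contradicts \eqref{eq:3.9} with $\lambda=\lambda_*$.
Thus \eqref{eq:3.9} holds for all $\lambda\in\R$, which gives \eqref{eq:3.1}.
$\Box$
\vspace{5pt}

The remaining two lemmas do not use \eqref{eq:1.5}.
The first one shows that a positive velocity in a fixed ball rules out any dependence on $y$.
\begin{lemma}
\label{Lemma:3.2}
Let $w$ be a bounded positive solution to \eqref{eq:1.3}, and let $R$ be as in Lemma~{\rm\ref{Lemma:2.2}}.
Assume that there are $c>0$ and $s_0\in\R$ such that
\begin{equation}
\label{eq:3.10}
z_i(y,s)\ge c\quad\mbox{for}\quad|y|\le R,\quad s\le s_0,\quad i=1,\dots,m.
\end{equation}
Then $w$ is independent of $y$.
\end{lemma}
{\bf Proof.}
Fix a unit vector $e$. By Lemma~\ref{Lemma:2.1}~(ii) and \eqref{eq:3.10},
$$
\kappa:=\limsup_{s\to-\infty}\,\max_i\,\max_{|y|\le R}\frac{-\partial_e^2w_i(y,s)}{z_i(y,s)}
$$
is a real number. Let $\kappa'>\kappa$ and $h:=\partial_e^2w+\kappa'z$.
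Then $h$ is bounded, ${\mathcal L}h\ge0$ by \eqref{eq:2.3},
and there is $s_1\le s_0$ such that $h\ge0$ for $|y|\le R$ and $s\le s_1$.
Lemma~\ref{Lemma:2.2} gives $h\ge0$ in $\R^N\times(-\infty,s_1]$.
In the original variables, the functions $(-t)^{-\alpha_i-1}h_i=\partial_e^2u_i+\kappa'\partial_tu_i$
form a supersolution to a linear cooperative system.
This supersolution and the coefficients are bounded on $\R^N\times I$ for every compact $I\subset(-\infty,0)$.
The usual maximum principle therefore gives $h\ge0$ also for $s\ge s_1$.
Letting $\kappa'\downarrow\kappa$, we obtain
\begin{equation}
\label{eq:3.11}
\partial_e^2w+\kappa z\ge0\quad\mbox{in}\quad\R^N\times\R.
\end{equation}

We show that $\kappa=0$.
Choose an index $j$, times $s_k\to-\infty$ and points $y_k\to y_*$ with $|y_k|\le R$ such that
$-\partial_e^2w_j(y_k,s_k)/z_j(y_k,s_k)\to\kappa$.
By Lemma~\ref{Lemma:2.1}~(ii) we may assume that $w(\cdot,\cdot+s_k)$ converges to a bounded solution $\tilde w$.
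Its velocity satisfies $\tilde z_i\ge c$ for $|y|\le R$.
Hence $\tilde w\not\equiv0$, and so $\tilde w$ is positive and smooth.
The vector $\tilde h:=\partial_e^2\tilde w+\kappa\tilde z$ is nonnegative by \eqref{eq:3.11}, and $\tilde h_j(y_*,0)=0$.
By \eqref{eq:2.3} for $\tilde w$,
\begin{equation}
\label{eq:3.12}
(P_i+1)\tilde h_i=p_i\tilde w_{i+1}^{p_i-1}\tilde h_{i+1}
+p_i(p_i-1)\tilde w_{i+1}^{p_i-2}(\partial_e\tilde w_{i+1})^2,
\end{equation}
and both terms on the right-hand side are nonnegative.
The strong maximum principle gives $\tilde h_j=0$ for $s\le0$.
Then \eqref{eq:3.12} gives $\tilde h_{j+1}=0$, and going around the cycle we get $\tilde h=0$ for $s\le0$.
Now take $i$ with $p_i>1$. By \eqref{eq:3.12}, $\partial_e\tilde w_{i+1}=0$ for $s\le0$.
Thus $\kappa\tilde z_{i+1}=\tilde h_{i+1}=0$ for $s\le0$, and so $\kappa=0$.

By \eqref{eq:3.11}, each $w_i(\cdot,s)$ is convex along every line in the direction $e$.
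Being bounded, it is constant on these lines. Since $e$ is arbitrary, the lemma follows.
$\Box$
\begin{lemma}
\label{Lemma:3.3}
Let $w$ be a bounded solution to \eqref{eq:1.3} such that $w(\cdot,s)\to0$ locally uniformly as $s\to-\infty$.
Then $w\equiv0$.
\end{lemma}
{\bf Proof.}
Set $a:=\min_i\alpha_i/4$.
Since some $p_i$ exceeds $1$, we can choose $\eta_1,\dots,\eta_m>0$ such that $\eta_{i+1}\le a\eta_i$ whenever $p_i=1$.
Set
$$
\chi_i:=w_{i+1}^{p_i-1}\eta_{i+1}/\eta_i,\qquad K:=\max_i\,\sup\chi_i,\qquad\ell:=2K+4.
$$
Take $A>0$ so large that
$(-d_i\Delta+\frac12y\cdot\nabla)|y|^\ell\ge(K+1)|y|^\ell-aA$ in $\R^N$ for all $i$.
Then $\psi_i:=\eta_ie^{-as}(A+|y|^\ell)$ satisfies
$$
P_i\psi_i-w_{i+1}^{p_i-1}\psi_{i+1}\ge\eta_ie^{-as}\left[(K+1)|y|^\ell+(2a-\chi_i)(A+|y|^\ell)\right].
$$
The right-hand side is positive if $|y|^\ell\ge KA$.
By assumption there is $s_0$ such that $\chi_i\le a$ for $|y|^\ell\le KA$ and $s\le s_0$.
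So the right-hand side is positive in all of $\R^N\times(-\infty,s_0]$.
On the other hand, $P_iw_i-w_{i+1}^{p_i-1}w_{i+1}=0$.
If $\epsilon:=\max_i\sup\{w_i/\psi_i:\ s\le s_0\}$ were positive, it would be attained,
and $\epsilon\psi-w$ would give a contradiction as in the proof of Lemma~\ref{Lemma:2.2}.
Hence $w=0$ for $s\le s_0$, and $w\equiv0$ by Lemma~\ref{Lemma:2.1}~(i).
$\Box$

\section{Proof of Theorem~\ref{Theorem:1.1}}
We combine Lemmas~\ref{Lemma:3.1} and \ref{Lemma:3.2}, after showing that profiles are bounded.
\vspace{3pt}
\newline
{\bf Proof of Theorem~\ref{Theorem:1.1}.}
Let $U\not\equiv0$. Then $U$ is positive, and by Lemma~\ref{Lemma:3.1} with $\nu=1$,
\begin{equation}
\label{eq:4.1}
z_i=\frac12y\cdot\nabla U_i+\alpha_iU_i>0\quad\mbox{in}\quad\R^N.
\end{equation}
Thus the solution $u_i(x,t)=(-t)^{-\alpha_i}U_i(x/\sqrt{-t})$ to (P) increases in $t$.

We claim that $U$ is bounded.
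If $4\alpha_i=N-2$ for all $i$, then $N\ge3$ and $p_1=\cdots=p_m=p_S$ by \eqref{eq:1.1}, and boundedness is assumed.
So let $4\alpha_i>N-2$ for some $i$, and suppose that $U$ is unbounded.
Set $M[u]:=\sum_iu_i^{1/(2\alpha_i)}$.
Then $M[u](\cdot,-1)$ is unbounded, so Lemma~\ref{Lemma:2.3} applies for every $k\in{\bf N}$. The functions
$$
u_i^k(x,t):=M_k^{-2\alpha_i}u_i(x_k+M_k^{-1}x,\,t_k+M_k^{-2}t)
$$
solve the equations in (P) for $|x|+|t|^{1/2}\le k$, and in this set they satisfy
$$
M[u^k]\le2,\qquad M[u^k](0,0)=1,\qquad\partial_tu^k\ge0.
$$
By interior estimates a subsequence converges in $C^{2,1}_{\rm loc}(\R^N\times\R)$
to a bounded nonnegative solution $\tilde u$ with $\partial_t\tilde u\ge0$ and $\tilde u(0,0)\ne0$.
By monotonicity and the same estimates, $V:=\lim_{t\to\infty}\tilde u(\cdot,t)$
is a nontrivial $C^2$ solution to \eqref{eq:2.1} with $\nu=0$. It is positive by Lemma~\ref{Lemma:2.1}~(i).
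Lemma~\ref{Lemma:3.1} applies to every translate of $V$ and gives
$$
(x-a)\cdot\nabla V_i(x)+2\alpha_iV_i(x)>0\quad\mbox{for all}\quad x,a\in\R^N.
$$
Since $a$ is arbitrary, $\nabla V_i\equiv0$. Then \eqref{eq:2.1} gives $V\equiv0$, which is a contradiction.
This proves the claim.

Now $w(y,s):=U(y)$ is a bounded positive solution to \eqref{eq:1.3}.
Its velocity is continuous and independent of $s$, so \eqref{eq:4.1} implies \eqref{eq:3.10}.
By Lemma~\ref{Lemma:3.2}, $U$ is a positive constant vector, and hence $U\equiv\Gamma$.
$\Box$

\section{Proof of Theorem~\ref{Theorem:1.2}}
We use the weighted multipliers of \cite{GK} crosswise, as in Mitidieri's Rellich identity \cite{M}.
For $p\ne q$ this leaves a remainder without a sign, and we rewrite it by means of a second identity.
\vspace{3pt}
\newline
{\bf Proof of Theorem~\ref{Theorem:1.2}.}
We may assume that the profile is positive, that $p\le q$ and, after a dilation, that $d_1=d_2=1$. Set
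$$
\alpha:=\alpha_1,\qquad\beta:=\alpha_2,\qquad\delta:=\beta-\alpha,\qquad
\mu:=\alpha+\beta+1=(p+1)\beta=(q+1)\alpha.
$$
Then $\delta=(q-p)/(pq-1)\in[0,1]$, and $\delta=1$ exactly when $p=1$.
Condition \eqref{eq:1.6} is equivalent to $2\mu\ge N$.
With $L:=\Delta-\frac12y\cdot\nabla$, the functions $f:=U_1/\Gamma_1$ and $g:=U_2/\Gamma_2$ satisfy
\begin{equation}
\label{eq:5.1}
-Lf+\alpha f=\alpha g^p,\qquad-Lg+\beta g=\beta f^q.
\end{equation}

We first prove that
\begin{equation}
\label{eq:5.2}
E:=g^{p+1}-f^{q+1}\ge0.
\end{equation}
This is the analogue for profiles of a known comparison between the components (see \cite{NNP, S}).
Let $\gamma:=\alpha/\beta=(p+1)/(q+1)\le1$ and $\psi:=f-g^\gamma$.
Since $L(g^\gamma)\le\gamma g^{\gamma-1}Lg$ and $\gamma q=p+1-\gamma$, we have
$$
L\psi\ge\alpha\psi+\alpha g^{\gamma-1}(f^q-g^{\gamma q})\ge\alpha\psi\quad\mbox{where}\quad\psi>0.
$$
For $A>2N/\alpha$ the function $\omega:=A+|y|^2$ satisfies $L\omega<\alpha\omega$.
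Hence $\psi/\omega$ has no positive maximum. It tends to $0$ at infinity, so $\psi\le0$, which is \eqref{eq:5.2}.

Write $\rho:=e^{-|y|^2/4}$, $\langle\phi\rangle:=\int_{\R^N}\phi\rho\,dy$ and $H:=|y|^2/2-N$.
Then $\nabla H=y$ and $\langle y\cdot\nabla\phi\rangle=\langle H\phi\rangle$.
The integrations by parts below are justified by Lemma~\ref{Lemma:2.1}~(ii). Set
$$
S:=\nabla f\cdot\nabla g,\qquad X:=\langle f\,y\cdot\nabla g\rangle,\qquad Y:=\langle g\,y\cdot\nabla f\rangle,
$$
so that $\langle Hfg\rangle=X+Y$. We test the two equations in \eqref{eq:5.1} with
$$
\phi_1:=\mu\,y\cdot\nabla g-\beta Hg\qquad\mbox{and}\qquad\phi_2:=\mu\,y\cdot\nabla f-\alpha Hf.
$$
By the formulas for $\mu$ we have $\langle g^p\phi_1\rangle=\langle f^q\phi_2\rangle=0$. Furthermore,
\begin{equation*}
\begin{split}
\langle\nabla f\cdot\nabla\phi_1+\nabla g\cdot\nabla\phi_2\rangle
 & =\mu\langle2S+y\cdot\nabla S\rangle-(\alpha+\beta)\langle HS\rangle-\alpha X-\beta Y\\
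 & =\langle(2\mu+H)S\rangle-\alpha X-\beta Y,\\
\langle\alpha f\phi_1+\beta g\phi_2\rangle & =\mu(\alpha X+\beta Y)-2\alpha\beta(X+Y).
\end{split}
\end{equation*}
The sum of these two quantities vanishes. Hence
\begin{equation}
\label{eq:5.3}
\langle(2\mu+H)S\rangle=\delta(\alpha X-\beta Y).
\end{equation}
On the other hand, \eqref{eq:5.1} gives
$$
\rho^{-1}\,\mbox{div}\,\big(\rho\,(\alpha f\nabla g-\beta g\nabla f)\big)=\alpha\beta E-\delta S.
$$
Integrating this against $\rho$ and against $|y|^2\rho$, we obtain
\begin{equation}
\label{eq:5.4}
\delta\langle S\rangle=\alpha\beta\langle E\rangle,\qquad
2(\alpha X-\beta Y)=\delta\langle|y|^2S\rangle-\alpha\beta\langle|y|^2E\rangle.
\end{equation}
Together with \eqref{eq:5.3}, this yields
\begin{equation}
\label{eq:5.5}
2(2\mu-N)\langle S\rangle+(1-\delta^2)\langle|y|^2S\rangle+\alpha\beta\delta\langle|y|^2E\rangle=0.
\end{equation}

Let $\delta>0$. Then $\langle S\rangle\ge0$ by \eqref{eq:5.2} and \eqref{eq:5.4}.
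By assumption, $S\ge0$ or $\delta=1$.
So all three terms in \eqref{eq:5.5} are nonnegative, and $E\equiv0$.
Thus $f=g^\gamma$ and $S=\gamma g^{\gamma-1}|\nabla g|^2$.
By \eqref{eq:5.4} we have $\langle S\rangle=0$, so $g$ and $f$ are constant.

Let $\delta=0$. Then \eqref{eq:5.2} also holds with $f$ and $g$ exchanged, so $f=g$ and $S=|\nabla g|^2$.
Now \eqref{eq:5.5} gives $S\equiv0$. In both cases $U\equiv\Gamma$.
$\Box$

\section{Proof of Theorem~\ref{Theorem:1.3}}
We determine the limit of $w$ as $s\to-\infty$ and then use Lemmas~\ref{Lemma:3.2} and \ref{Lemma:3.3}.
\vspace{3pt}
\newline
{\bf Proof of Theorem~\ref{Theorem:1.3}.}
Let $\tilde w$ be any $C^{2,1}_{\rm loc}$ limit of translates $w(\cdot,\cdot+s_k)$ with $s_k\to-\infty$. We claim that
\begin{equation}
\label{eq:6.1}
\tilde w\equiv0\qquad\mbox{or}\qquad\tilde w\equiv\Gamma.
\end{equation}
In case (i) we have $\partial_s\tilde w=0$.
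So $\tilde w$ is a bounded profile, and \eqref{eq:6.1} follows from Theorem~\ref{Theorem:1.1}.

In case (ii) we take $d_1=d_2=1$ and use $\alpha$, $\beta$, $L$ and $\langle\cdot\rangle$ from Section~5.
Since $p=1$, we have $w_2=(\partial_s-L+\alpha)w_1$. Hence $\xi:=\partial_sw_1$ satisfies
\begin{equation}
\label{eq:6.2}
\partial_s\xi+(\alpha+\beta-2L)\xi+(\beta-L)(\alpha-L)w_1=w_1^q.
\end{equation}
Because $\partial_tu_1-\Delta u_1=u_2$, the estimates in the proof of Lemma~\ref{Lemma:2.1}
improve to uniform $C^{4+\gamma,2+\gamma/2}$ estimates for $u_1$.
Thus all derivatives of $w_1$ in \eqref{eq:6.2} are bounded by a polynomial in $|y|$, uniformly in $s$.
Consequently
$$
{\mathcal E}(s):=\Big\langle\frac12\xi^2+\frac12(\alpha w_1-Lw_1)(\beta w_1-Lw_1)-\frac{w_1^{q+1}}{q+1}\Big\rangle
$$
is bounded, and testing \eqref{eq:6.2} with $\xi$ gives
$$
{\mathcal E}'(s)=-\big\langle(\alpha+\beta)\xi^2+2|\nabla\xi|^2\big\rangle.
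$$
It follows that $\int_{\R}\langle\xi^2\rangle\,ds<\infty$, and so $\partial_s\tilde w_1=0$.
Then $\tilde w_2=(\alpha-L)\tilde w_1$ is also independent of $s$, and $\tilde w$ is a bounded profile.
For $p=1$ condition \eqref{eq:1.6} is equivalent to $(N-4)q\le N+4$.
Hence Theorem~\ref{Theorem:1.2} gives \eqref{eq:6.1}.

By \eqref{eq:6.1} and Lemma~\ref{Lemma:2.1}~(ii),
the only possible limit points of the continuous function $w_1(0,s)$ as $s\to-\infty$ are $0$ and $\Gamma_1$.
So it converges to one of them.
Accordingly, $w(\cdot,s)$ converges in $C^2_{\rm loc}(\R^N)$ to $0$ or to $\Gamma$.
If the limit is $0$, then $w\equiv0$ by Lemma~\ref{Lemma:3.3}.
If the limit is $\Gamma$, then $w$ is positive, and \eqref{eq:2.2} shows that
$z_i(\cdot,s)\to\Gamma_{i+1}^{p_i}>0$ locally uniformly.
Then \eqref{eq:3.10} holds, and $w$ is independent of $y$ by Lemma~\ref{Lemma:3.2}.
$\Box$

\end{document}
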